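\documentclass[11pt, a4paper, fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}

\title{The Non-Cancelling-Intersections Conjecture Fails on 180 Elements, and Almost All Intersections Can Be Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Non-Cancelling Intersections (NCI) conjecture of Amarilli, Monet and Suciu asserted that a union of sets can be assembled, by disjoint unions and subset complements, from those intersections that survive in its inclusion--exclusion formula. Wilhelm refuted it by a probabilistic argument, which gives a lattice with more than $10^{15}$ elements. We give an explicit counterexample with $180$ elements, generated by $37$ sets, which can be checked by hand. We then show that the largest number of cancelling intersections needed by a lattice with at most $N$ elements is $(1-o(1))N$. Finally, we construct families of $n$ sets that have only $O(n^{3/2})$ non-cancelling intersections but need $2^{\Omega(n^{1/4})}$ cancelling ones. All three constructions come from graphs of girth at least five.
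\end{abstract}

\section{Introduction}\label{sec:introduction}

When equal intersections are collected in the inclusion--exclusion formula for a union of sets, some of them receive the coefficient zero. These are the \emph{cancelling} intersections, the zeros of the Möbius function $\mu$ of the intersection lattice. The measure of the union can be computed without them. Amarilli, Monet and Suciu~\cite{AMS} conjectured that the union itself can also be built without them, using only disjoint unions and complements of subsets. This is the Non-Cancelling Intersections (NCI) conjecture.

Wilhelm~\cite{W1} disproved the conjecture for left-linear expressions, which correspond to plays of a one-player \emph{toggle game}. His lattice is obtained from a randomly marked affine plane over $\FF_p$, and the bound on its size is $10^{10^{10^{2215}}}$. In~\cite{W2} he extended the refutation to arbitrary expressions and showed that any prime $p\ge10^5$ can be used; an independent refutation by Walz is reported there as well. The resulting lattice has $p^3+2p^2+2>10^{15}$ elements and still depends on a random choice. To our knowledge it is the smallest counterexample so far. The first two open problems of~\cite{W1} ask, among other things, for an explicit counterexample, and for the number of elements with $\mu=0$ that may have to be used, as a function of the size of the lattice.

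We answer both questions. Write $z(P)$ for the least number of distinct cancelling intersections in an expression for the union associated with a lattice $P$, so that the conjecture claimed $z(P)=0$. The following results hold for expressions of arbitrary shape, and so in particular for left-linear ones.
\begin{itemize}
\item There is an explicit lattice $P$ with $180$ elements and $z(P)>0$ (Theorem~\ref{thm:main}). It is the intersection lattice of $37$ sets. Like Wilhelm's lattices it has depth $4$, and we show that no counterexample has smaller depth (Proposition~\ref{prop:depth}).
\item The maximum of $z(P)$ over all lattices with at most $N$ elements is $(1-o(1))N$ (Theorem~\ref{thm:almostall}). Thus it can happen that almost every intersection cancels, and yet every expression uses almost every intersection.
\item There are families of $n$ sets with $O(n^{3/2})$ non-cancelling intersections for which $z(P)\ge2^{\Omega(n^{1/4})}$ (Theorem~\ref{thm:superpoly}). So the conjecture cannot be repaired by allowing polynomially many additional intersections.
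\end{itemize}

Our lattices are built from a graph $G$ without cycles of length $3$ or $4$. The vertices of $G$ form level $1$ and the edges form level $2$. Below them we place \emph{stars}, each consisting of a vertex and some of its neighbours. A star is a tree, and for this reason its Möbius value is zero. In the simplest case there is one star at each vertex $v$, containing all its neighbours. An expression that avoids this star can only produce sets that separate $v$ from at most one of the edges at $v$. Every edge that crosses a cut is separated from one of its endpoints, so such an expression only produces cuts with at most as many edges as $G$ has vertices. On the other hand, every expression for the whole union produces a balanced cut. It therefore suffices to find a graph in which all balanced cuts are large, and a subgraph of the Hoffman--Singleton graph will do.

The general plan, in which zeros of $\mu$ impose local constraints that no set of intermediate size can satisfy, is that of~\cite{W1,W2}. What is new is the gadget. In those papers each level-$2$ element belongs to a single gadget, and only the level-$1$ elements are tracked. Here each edge is shared by the gadgets at its two endpoints, and the constraints on the edges drive the proof.

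\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Lattices and the Möbius function}
We follow the notation of~\cite{W1}, but reserve the word ``vertex'' for graphs. Lattices are finite, with greatest element $\top$ and least element $\bot\ne\top$. The \emph{level} of $x$ is the largest length of a chain from $x$ to $\top$, and the \emph{depth} of the lattice is the level of $\bot$. The elements covering $x$ are its \emph{parents}. The Möbius function is given by $\mu(\top)=1$ and $\mu(x)=-\sum_{y>x}\mu(y)$ for $x\ne\top$. For a lattice $P$ we put
\[
 S_x=\{y\in P: y\le x\}\quad(x\ne\top),\qquad S_\top=P\setminus\{\top\}.
\]
The indicator function of a set $X$ is $\one_X$.

\paragraph{Graphs}
Graphs are finite and simple, and $N(v)$ is the set of neighbours of $v$. We write $e(T)$ for the number of edges inside a vertex set $T$, and $e(T,T')$ for the number of edges between disjoint sets $T$ and $T'$. In Section~\ref{sec:howmany} we use two standard estimates \cite[Section~9.2]{AS}. Let $G=(V,E)$ be $d$-regular on $n$ vertices, with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$, and let $\lambda=\max_{i\ge2}|\lambda_i|$. Then for disjoint $T,T'\subseteq V$,
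\begin{align}
 e(T,V\setminus T)&\ge \frac{d-\lambda_2}{n}\,|T|\,|V\setminus T|,\label{eq:gap}\\
 e(T,T')&\ge \frac dn\,|T|\,|T'|-\lambda\sqrt{|T|\,|T'|}.\label{eq:mixing}
\end{align}

\section{Dot-Algebra Trees}\label{sec:trees}

We use the trees of~\cite{W2}, together with a weakened version in which cancelling elements are permitted.

\begin{definition}\label{def:tree}
A \emph{weakened da-tree} for a lattice $P$ is a finite rooted binary tree in which each node has a \emph{state}, a subset of $S_\top$, as follows.
\begin{itemize}
\item A leaf either has state $\emptyset$, or is labelled by some $x\ne\top$ and has state $S_x$.
\item An internal node whose left and right children have states $X$ and $Y$ is either a $+$-node, with $X\cap Y=\emptyset$ and state $X\cup Y$, or a $-$-node, with $Y\subseteq X$ and state $X\setminus Y$.
\end{itemize}
The tree is \emph{winning} if its root has state $S_\top$. It is a \emph{da-tree} if $\mu(x)\ne0$ for every leaf label $x$. We let $z(P)$ be the least number of distinct leaf labels with $\mu=0$ in a winning weakened da-tree for $P$.
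\end{definition}

\subsection{Connection to the conjecture and to the toggle game}\label{sec:connection}

Suppose that $P$ has at least two level-$1$ elements and that every element is a meet of level-$1$ elements. Since $S_x\cap S_y=S_{x\wedge y}$, the sets $S_a$ with $a$ on level $1$ have intersection lattice $P$ and union $S_\top$. Their non-cancelling intersections are the $S_x$ with $x\ne\top$ and $\mu(x)\ne0$. For this family the NCI conjecture says that $P$ has a winning da-tree, that is, $z(P)=0$.

In the toggle game of~\cite{W1} all elements are initially black. A move picks $x\ne\top$ such that $\mu(x)\ne0$ and $S_x$ is monochromatic, and exchanges red and black on $S_x$. The game is won when the red set is $S_\top$. Each move is a disjoint union or a subset complement, so a winning sequence of moves gives a winning da-tree in which every right child is a leaf.

If the condition $\mu(x)\ne0$ is dropped, the game can always be won. Indeed, by induction from $\bot$ upwards, any single element $x\neq\top$ can be recoloured: give the elements below $x$ the colour of $x$, pick $x$, and restore the elements below $x$. Hence $z(P)$ is well defined and $z(P)<|P|$. Our lower bounds on $z(P)$ apply in particular to these weakened toggle sequences.

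\subsection{Admissible sets}

\begin{definition}
Let $\Lambda\subseteq S_\top$. A set $X\subseteq S_\top$ is \emph{$\Lambda$-admissible} if $\one_X$ is an integer combination of the functions $\one_{S_x}$ with $x\in\Lambda$. Equivalently, there are integers $c(x)$, $x\in P$, vanishing outside $\Lambda$, such that
\begin{align}\label{eq:expansion}
 \one_X(y)=\sum_{x\ge y}c(x)\qquad\text{for all }y\in P.
\end{align}
\end{definition}

The expansion \eqref{eq:expansion} of a state is the signed leaf count of~\cite{W2}, also found by Walz. The next lemma is a three-part variant of the descent to a node of medium size in~\cite{W2}.

\begin{lemma}\label{lem:three}
Let $\Lambda$ be the set of leaf labels of a winning weakened da-tree for $P$, and let $B$ be a set of at least two level-$1$ elements. Then $S_\top$ is the disjoint union of three $\Lambda$-admissible sets $X_1,X_2,X_3$ with $|X_i\cap B|\le|B|/2$ for each $i$. In particular, some $\Lambda$-admissible set $X$ satisfies $|B|/3\le|X\cap B|\le|B|/2$.
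\end{lemma}

\begin{proof}
The indicator function of the state of an internal node is the sum or the difference of those of its children. So all states are $\Lambda$-admissible.

Call a node \emph{heavy} if its state contains more than $|B|/2$ elements of $B$. The root is heavy. No leaf is heavy, since the state of a leaf contains at most one level-$1$ element. Take a heavy node at the largest distance from the root. It is not a $-$-node, because then its left child would be heavy. So it is a $+$-node, and its children, which are not heavy, have disjoint states $X_1$ and $X_2$. The set $X_3=S_\top\setminus(X_1\cup X_2)$ contains fewer than $|B|/2$ elements of $B$. It is $\Lambda$-admissible because $\one_{X_3}=\one_{S_\top}-\one_{X_1}-\one_{X_2}$ and $S_\top$ is the state of the root. For the last assertion take the part containing the most elements of $B$.
\end{proof}

\section{Lattices from Graphs}\label{sec:lattice}

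\subsection{The lattice $P_{G,\fs}$}

Throughout this section $G=(V,E)$ is a graph on at least three vertices, of girth at least $5$, in which no vertex is adjacent to all others.

\begin{definition}
A \emph{star system} $\fs$ on $G$ assigns to each vertex $v$ a family $\fs(v)$ of subsets of $N(v)$, each of size at least $2$, such that any $R,R'\in\fs(v)$ satisfy $|R\cap R'|\le1$ or $R\cap R'\in\fs(v)$. The sets $\{v\}\cup R$ with $R\in\fs(v)$ are the \emph{stars at $v$}.
\end{definition}

The poset $P_{G,\fs}$ consists of the following subsets of $V$, ordered by \emph{reverse} inclusion:
\begin{itemize}
\item the empty set, which is $\top$;
\item on level $1$, the singletons $\{v\}$, which we identify with the vertices $v$;
\item on level $2$, the edges $uv=\{u,v\}$ of $G$;
\item the stars;
\item the set of all vertices, which is $\bot$.
\end{itemize}
Appendix~\ref{sec:islattice} shows that $P_{G,\fs}$ is a lattice in which every element is a meet of level-$1$ elements.

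As $G$ has no triangles, the only edges inside a star $\{v\}\cup R$ are the $uv$ with $u\in R$. So $v$ is the only vertex with two neighbours in the star, and a star determines its centre. It follows that the elements greater than or equal to $\{v\}\cup R$ are exactly
\begin{align}\label{eq:upset}
 \top,\qquad v,\qquad u\text{ and }uv\ \ (u\in R),\qquad \{v\}\cup R'\ \ (R'\in\fs(v),\ R'\subseteq R).
\end{align}

\begin{lemma}\label{lem:mu}
Vertices have Möbius value $-1$, edges have Möbius value $1$, and stars have Möbius value $0$.
\end{lemma}

\begin{proof}
The first two values are immediate. For a star use induction on $|R|$. The smaller stars in \eqref{eq:upset} contribute nothing, so $\mu(\{v\}\cup R)=-\bigl(1-(|R|+1)+|R|\bigr)=0$.
\end{proof}

\subsection{Stars as gadgets}

For $X\subseteq S_\top$ and a vertex $v$ put
\[
 \Delta_X(v)=\{\,u\in N(v):\ X\text{ contains exactly one of the two elements }v\text{ and }uv\,\}.
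\]
If $X$ contains exactly one endpoint of an edge $uv$, then $u\in\Delta_X(v)$ or $v\in\Delta_X(u)$. Hence, for every set $B$ of vertices,
\begin{align}\label{eq:charge}
 e(B\cap X,\,B\setminus X)\le\sum_{v\in B}|\Delta_X(v)|.
\end{align}
Stars that are not used as leaves restrict the right-hand side.

\begin{lemma}\label{lem:star}
Let $X$ be $\Lambda$-admissible in $P_{G,\fs}$, with coefficients $c$ as in \eqref{eq:expansion}. Let $v$ be a vertex and let $R\subseteq N(v)$ satisfy $R\in\fs(v)$ or $|R|\le1$. Then
\begin{align}\label{eq:star}
 \one_X(\{v\}\cup R)=\one_X(v)+\sum_{u\in R}\bigl(\one_X(uv)-\one_X(v)\bigr)+\sum_{\substack{R'\in\fs(v)\\R'\subseteq R}}c(\{v\}\cup R').
\end{align}
If no star contained in $\{v\}\cup R$ belongs to $\Lambda$, then $|R\cap\Delta_X(v)|\le1$.
\end{lemma}

\begin{proof}
Both claims are trivial for $|R|\le1$, so let $R\in\fs(v)$. Since $c(\top)=0$, equation \eqref{eq:expansion} gives $\one_X(v)=c(v)$ and $\one_X(uv)-\one_X(v)=c(u)+c(uv)$. Summing $c$ over the elements in \eqref{eq:upset} now yields \eqref{eq:star}.

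Under the additional hypothesis the last sum in \eqref{eq:star} vanishes. The right-hand side then equals $|R\cap\Delta_X(v)|$ if $v\notin X$, and $1-|R\cap\Delta_X(v)|$ if $v\in X$. The left-hand side is $0$ or $1$, so $|R\cap\Delta_X(v)|\le1$ in both cases.
\end{proof}

\begin{remark}
A star on level $3$ induces a blocking gadget in the sense of \cite[Definition~4.1]{W1}, but one that blocks no element. So \cite[Lemma~4.2]{W1} gives no information about it.
\end{remark}

\section{The Main Argument}\label{sec:main}

We now use one star at each vertex. By Lemmas~\ref{lem:three} and~\ref{lem:star}, what we need is a graph that cannot be divided into three parts, each with at most half of the vertices, by deleting at most $|V|$ edges.

\subsection{Choice of the graph}

We take the Hoffman--Singleton graph $H$~\cite{HS} in Robertson's description; see \cite[Section~13.1]{BCN}. Its vertices are $x_{h,j}$ and $y_{i,j}$ with $h,i,j\in\FF_5$, and its edges are given by
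\[
 x_{h,j}\sim x_{h,j\pm1},\qquad y_{i,j}\sim y_{i,j\pm2},\qquad x_{h,j}\sim y_{i,\,hi+j}.
\]
Thus $H$ consists of five $x$-pentagons and five $y$-pentagons, with a perfect matching between each $x$-pentagon and each $y$-pentagon. It is $7$-regular on $50$ vertices.

Its girth is $5$. Indeed, no vertex has two neighbours in a pentagon other than its own. This rules out triangles, and $4$-cycles with three vertices of the same letter. A $4$-cycle of the form $xxyy$ would give $\pm1=\pm2$ in $\FF_5$. One of the form $xyxy$ would give $(h-h')(i-i')=0$ with $h\ne h'$ and $i\ne i'$. Since $1+7+7\cdot6=50$, it follows that any two distinct non-adjacent vertices have exactly one common neighbour.

Let $G_0$ be the subgraph of $H$ induced by
\[
 \{x_{h,j}:h\in\{0,1,2\},\ j\in\FF_5\}\ \cup\ \{y_{i,j}:i\in\{0,1,2,3\},\ j\in\FF_5\}\ \cup\ \{x_{3,0},x_{3,1}\}.
\]
It has $15+20+2=37$ vertices. The seven pentagons contain $35$ edges and the twelve matchings between them contain $60$. The vertices $x_{3,0}$ and $x_{3,1}$ are adjacent and have four further neighbours each. So $G_0$ has $35+60+9=104$ edges, and all its degrees lie between $5$ and $7$.

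\subsection{Balanced partitions cut many edges}

The following count is an instance of the method of block intersection polynomials~\cite{CS}.

\begin{lemma}\label{lem:sparse}
Every set $T$ of $t$ vertices of $H$ with $2\le t\le18$ satisfies $e(T)\le2t-3$.
\end{lemma}

\begin{proof}
Write $e=e(T)$. For $2\le t\le6$, Mantel's bound for triangle-free graphs gives $e\le t^2/4\le2t-3$.

Let $7\le t\le18$, and put $d_v=|N(v)\cap T|$ for each of the $50$ vertices $v$ of $H$. Then
\[
 \sum_{v\in T}d_v=2e,\qquad \sum_{v\notin T}d_v=7t-2e,\qquad \sum_v d_v(d_v-1)=t(t-1)-2e.
\]
The last identity counts the ordered pairs of distinct non-adjacent vertices of $T$ by their common neighbour. Hence $\sum_vd_v^2=t^2+6t-2e$. A product of two consecutive integers is non-negative, so
\begin{align*}
 0&\le\sum_{v\in T}(d_v-3)(d_v-4)+\sum_{v\notin T}(d_v-1)(d_v-2)\\
 &=(t^2+6t-2e)-14e+12t-3(7t-2e)+2(50-t)\\
 &=t^2-5t+100-10e.
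\end{align*}
From $(t-7)(t-18)\le0$ we get $t^2\le25t-126$, and therefore $10e\le20t-26$. As $e$ is an integer, $e\le2t-3$.
\end{proof}

\begin{lemma}\label{lem:cut}
If the vertices of $G_0$ are divided into three parts of size at most $18$, then at least $38$ edges join different parts.
\end{lemma}

\begin{proof}
The three sizes add up to $37$, so no part is empty and at most one part is a single vertex. By Lemma~\ref{lem:sparse} a part of size $t\ge2$ spans at most $2t-3$ edges, and a part of size $t=1$ spans $2t-2=0$ edges. So at most $2\cdot37-3-3-2=66$ edges lie inside the parts. At least $104-66=38$ edges remain.
\end{proof}

\subsection{No winning da-tree}

\begin{theorem}\label{thm:main}
Let $P_0=P_{G_0,\fs}$, where $\fs(v)=\{N(v)\}$ and neighbourhoods are taken in $G_0$. Then $P_0$ is a lattice of depth $4$ with $180$ elements, and it has no winning da-tree.
\end{theorem}

\begin{proof}
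The five levels of $P_0$ have $1$, $37$, $104$, $37$ and $1$ elements, which makes $180$. Suppose there is a winning da-tree, and let $\Lambda$ be its set of leaf labels. By Lemma~\ref{lem:mu}, $\Lambda$ contains no star.

\emph{Step 1: a partition with at least $38$ crossing edges.} Apply Lemma~\ref{lem:three} with $B$ the set of all $37$ vertices. It divides $S_\top$ into $\Lambda$-admissible sets $X_1,X_2,X_3$, each containing at most $18$ vertices. Call an edge \emph{crossing} if its endpoints lie in different parts. By Lemma~\ref{lem:cut} there are at least $38$ crossing edges.

\emph{Step 2: there are at most $37$ crossing edges.} A crossing edge is itself an element of $S_\top$, so it lies in exactly one part, and at least one of its endpoints lies in another part. Assign the edge to such an endpoint. If $uv$ is assigned to $v$ and $v\in X_i$, then $u\in\Delta_{X_i}(v)$. By Lemma~\ref{lem:star} with $R=N(v)$ we have $|\Delta_{X_i}(v)|\le1$. So each of the $37$ vertices receives at most one edge, contradicting Step~1.
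\end{proof}

By Section~\ref{sec:connection} we obtain the following statement about sets, in which the symbol $s_u$ stands for the star at $u$.

\begin{corollary}\label{cor:main}
The toggle game on $P_0$ cannot be won, and the NCI conjecture fails for the $37$ sets
\[
 S_v=\{v,\ s_v,\ \bot\}\cup\{uv:u\in N(v)\}\cup\{s_u:u\in N(v)\},\qquad v\text{ a vertex of }G_0.
\]
\end{corollary}

\section{How many cancelling intersections are needed?}\label{sec:howmany}

With richer star systems the same argument gives lower bounds on $z(P)$. We first compare $z(P)$ with the size of $P$, and then with the number of non-cancelling intersections.

\subsection{Almost all elements can be needed}

\begin{theorem}\label{thm:almostall}
The maximum of $z(P)$ over all lattices with at most $N$ elements is $(1-o(1))N$ as $N\to\infty$. This remains true if only lattices $P_{G,\fs}$ of depth $4$ are considered.
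\end{theorem}

We place many stars at each vertex $v$, in such a way that any fixed fraction of them already forces $\Delta_X(v)$ to be small. The underlying graphs are the following.

\begin{theorem}[Lubotzky, Phillips and Sarnak~\cite{LPS}]\label{thm:LPS}
Let $p$ and $q$ be distinct primes congruent to $1$ modulo $4$ such that $q>2\sqrt p$ and $p$ is a square modulo $q$. There is an explicit $(p+1)$-regular graph on $q(q^2-1)/2$ vertices with girth at least $2\log_pq$ and with $\lambda\le2\sqrt p$.
\end{theorem}

Fix $0<\varepsilon<1$. Choose a prime $p\equiv1\pmod4$ so large that $d=p+1$ satisfies
\begin{align}\label{eq:dlarge}
 d^{1/3}\ge\frac4\varepsilon\qquad\text{and}\qquad\frac{2\varepsilon d}{9}-\sqrt d>\frac{10\,d^{2/3}}{\varepsilon}.
\end{align}
By Bertrand's postulate there is a prime $r$ with $d^{2/3}\le r\le2d^{2/3}$. Put $k=\lfloor d/r\rfloor$, so that $2\le k\le r$. Let $q>p^2$ be any prime with $q\equiv1\pmod{4p}$. By quadratic reciprocity $p$ is a square modulo $q$. So Theorem~\ref{thm:LPS} gives a $d$-regular graph $G$ on $n=q(q^2-1)/2$ vertices, and its girth exceeds $4$.

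For each vertex $v$, identify $kr$ of its neighbours with the points of the grid $\{0,\dots,k-1\}\times\FF_r\subseteq\FF_r^2$. Fewer than $r$ neighbours are left over. Let $\fs(v)$ consist of the $r^2$ sets
\[
 R_{a,b}=\{(i,ai+b):0\le i<k\},\qquad a,b\in\FF_r.
\]
Two of these sets share at most one point, so $\fs$ is a star system. The lattice $P=P_{G,\fs}$ has depth $4$. Since $d/r^2\le d^{-1/3}\le\varepsilon$, its size is
\begin{align}\label{eq:size}
 |P|=2+n\Bigl(1+\frac d2+r^2\Bigr)\le n(d+r^2)\le(1+\varepsilon)\,nr^2.
\end{align}
Given $\Lambda\subseteq S_\top$, call a vertex $v$ \emph{guarded} if at least $\varepsilon r^2$ of the stars at $v$ lie outside $\Lambda$.

\begin{lemma}\label{lem:guarded}
If $v$ is guarded and $X$ is $\Lambda$-admissible, then $|\Delta_X(v)|\le5r/\varepsilon$.
\end{lemma}

\begin{proof}
Choose $(a,b)\in\FF_r^2$ uniformly at random, let $Y=|R_{a,b}\cap\Delta_X(v)|$, and let $m$ be the mean of $Y$. A grid point lies in $R_{a,b}$ with probability $1/r$. Two distinct grid points both lie in it with probability $1/r^2$ or $0$. Hence $\Delta_X(v)$ contains exactly $mr$ grid points, and the variance of $Y$ is at most $m$.

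No star of $\fs$ contains another one. So Lemma~\ref{lem:star} gives $Y\le1$ whenever $\{v\}\cup R_{a,b}\notin\Lambda$, which happens with probability at least $\varepsilon$. If $m\ge2$, Chebyshev's inequality yields
\[
 \varepsilon\le\Pr[Y\le1]\le\frac{m}{(m-1)^2}\le\frac4m.
\]
Thus $m\le4/\varepsilon$, and this also holds if $m<2$. Including the neighbours outside the grid, we get $|\Delta_X(v)|\le mr+r\le5r/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
The upper bound is $z(P)<|P|$. For the lower bound take the lattice $P$ just constructed, and let $\Lambda$ be the set of leaf labels of a winning weakened da-tree for it.

\emph{Step 1: fewer than $\varepsilon n$ vertices are guarded.} Let $B$ be the set of guarded vertices and suppose $|B|\ge\varepsilon n$. Then $|B|\ge\varepsilon d\ge2$, so Lemma~\ref{lem:three} gives a $\Lambda$-admissible set $X$ with $|B|/3\le|B\cap X|\le|B|/2$. The product $|B\cap X|\,|B\setminus X|$ lies between $2|B|^2/9$ and $|B|^2/4$. By \eqref{eq:mixing} with $\lambda\le2\sqrt d$,
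\[
 e(B\cap X,\,B\setminus X)\ge\frac{2d\,|B|^2}{9n}-\sqrt d\,|B|\ge\Bigl(\frac{2\varepsilon d}{9}-\sqrt d\Bigr)|B|.
\]
By \eqref{eq:charge} and Lemma~\ref{lem:guarded}, the left-hand side is at most $5r|B|/\varepsilon\le10\,d^{2/3}|B|/\varepsilon$. This contradicts \eqref{eq:dlarge}.

\emph{Step 2: counting the stars in $\Lambda$.} At each unguarded vertex more than $(1-\varepsilon)r^2$ stars belong to $\Lambda$, and all of them have $\mu=0$. By Step~1 and \eqref{eq:size},
\[
 z(P)\ge(1-\varepsilon)^2nr^2\ge(1-\varepsilon)^3|P|.
\]

\emph{Step 3: all large $N$.} Keep $p$ and $r$ fixed and let $q$ run through the primes congruent to $1$ modulo $4p$. By the prime number theorem for arithmetic progressions, the ratio of consecutive values of $q$ tends to $1$. By the formula in \eqref{eq:size}, so does the ratio of consecutive values of $|P|$. Hence for every sufficiently large $N$ some $q>p^2$ gives $(1-\varepsilon)N\le|P|\le N$, and then $z(P)\ge(1-\varepsilon)^4N$. Since $\varepsilon$ was arbitrary, the theorem follows.
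\end{proof}

\subsection{Polynomially many intersections do not suffice}

One might still hope that a short inclusion--exclusion formula always leads to an expression with polynomially many distinct intersections. To refute this we include all possible stars.

\begin{theorem}\label{thm:superpoly}
Let $q\ge180$ be a prime power and let $n=2(q^2+q+1)$. There is an explicit family of $n$ sets with at most $n(q+3)/2+1=O(n^{3/2})$ non-cancelling intersections whose intersection lattice $P$ satisfies
\[
 z(P)\ge2^{\sqrt{q/40}}=2^{\Omega(n^{1/4})}.
\]
\end{theorem}

We will read \eqref{eq:star} as a polynomial. Every function $g$ on the subsets of a finite set $\Delta$ has a unique expansion $g(R)=\sum_{R'\subseteq R}\gamma(R')$. Its \emph{monomials} are the sets $R'$ with $\gamma(R')\ne0$, and its \emph{degree} is the largest size of a monomial. Call $g$ \emph{fully sensitive} if it takes values in $\{0,1\}$ and $g(\{u\})\ne g(\emptyset)$ for all $u\in\Delta$. Nisan and Szegedy~\cite{NS} proved that a fully sensitive function has degree at least $\sqrt{|\Delta|/2}$. The following consequence is, up to constants, a special case of the bound on monotone block sensitivity due to Knop, Lovett, McGuire and Yuan~\cite{KLMY}. We include the short proof.

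\begin{lemma}\label{lem:monomials}
Let $g$ be fully sensitive on the subsets of $\Delta$, and suppose $k=\lfloor|\Delta|/2\rfloor\ge3$. Then $g$ has at least $2^{\sqrt{k/2}}$ monomials of size at least $2$.
\end{lemma}

\begin{proof}
For each $k$-element set $K\subseteq\Delta$, the restriction of $g$ to the subsets of $K$ is fully sensitive. So $K$ contains a monomial of $g$ of size at least $\sqrt{k/2}>1$. A fixed set $R'$ is contained in a uniformly random $K$ with probability at most $(k/|\Delta|)^{|R'|}\le2^{-|R'|}$. By the union bound there are at least $2^{\sqrt{k/2}}$ monomials of size at least $\sqrt{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superpoly}]
Let $G$ be the point--line incidence graph of the projective plane over $\FF_q$. It is $(q+1)$-regular on $n$ vertices and has girth $6$. The incidence matrix $M$ satisfies $MM^{\mathsf T}=qI+J$, where $J$ is the all-ones matrix, so $\lambda_2=\sqrt q$. Let $\fs(v)$ consist of all subsets of $N(v)$ of size at least $2$, put $P=P_{G,\fs}$, and take the family of the $n$ sets $S_v$. By Lemma~\ref{lem:mu}, its non-cancelling intersections come from the $n$ vertices, the $n(q+1)/2$ edges and possibly $\bot$.

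Let $\Lambda$ be the set of leaf labels of a winning weakened da-tree for $P$. By Lemma~\ref{lem:three} some $\Lambda$-admissible set $X$ contains between $n/3$ and $n/2$ vertices. By \eqref{eq:charge} and \eqref{eq:gap},
\[
 \sum_v|\Delta_X(v)|\ge\frac29\,(q+1-\sqrt q)\,n\ge\frac{qn}{9}.
\]
Fix a vertex $v$ for which $\Delta=\Delta_X(v)$ has at least $q/9$ elements. Then $k=\lfloor|\Delta|/2\rfloor\ge q/18-1\ge q/20\ge3$.

The function $g(R)=\one_X(\{v\}\cup R)$ is defined for all $R\subseteq\Delta$, and it is fully sensitive by the definition of $\Delta_X(v)$. Its expansion is \eqref{eq:star}. So each monomial $R'$ of size at least $2$ satisfies $c(\{v\}\cup R')\ne0$, and the star $\{v\}\cup R'$ belongs to $\Lambda$. By Lemma~\ref{lem:monomials}, $\Lambda$ contains at least $2^{\sqrt{q/40}}$ stars.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item \textbf{The smallest counterexample.} We do not claim that $180$ elements or $37$ sets is optimal. What are the least possible values, and are they smaller for the toggle game than for arbitrary da-trees?
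\item \textbf{The error term.} How large is the difference between $N$ and the maximum in Theorem~\ref{thm:almostall}?
\item \textbf{The largest gap.} Can a family of $n$ sets with $n^{O(1)}$ non-cancelling intersections need $2^{\Omega(n)}$ cancelling ones?
\end{enumerate}

\section*{Use of AI}
This paper, including its proofs, was produced by Claude (Anthropic). No proof relies on a computer calculation.

\appendix

\section{$P_{G,\fs}$ is a lattice}\label{sec:islattice}

\begin{lemma}
$P_{G,\fs}$ is a lattice, and each of its elements is a meet of level-$1$ elements.
\end{lemma}

\begin{proof}
We check that $P_{G,\fs}$, as a family of subsets of $V$, is closed under intersection. It contains $V$ and all subsets of singletons and of edges, so only two stars need to be considered. Two stars at the same vertex $v$ intersect in a set $\{v\}\cup(R\cap R')$, which is a vertex, an edge or a star by the definition of a star system. Stars at distinct vertices $u$ and $v$ intersect in a subset of $(\{u\}\cup N(u))\cap(\{v\}\cup N(v))$. If $u$ and $v$ are adjacent, this set is the edge $uv$, since $G$ has no triangle. Otherwise it has at most one element, since $G$ has no $4$-cycle.

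Hence, under reverse inclusion, the join of two elements is their intersection, and the meet of a set of elements is the intersection of all members of $P_{G,\fs}$ containing their union. In particular each element is the meet of the vertices it contains.
\end{proof}

\section{Depth four is necessary}\label{sec:depth}

A related positive result, on avoiding a single zero in a formulation on Boolean lattices, is proved in~\cite[Section~6]{AMS}.

\begin{proposition}\label{prop:depth}
The toggle game can be won on every lattice of depth at most $3$. In particular every such lattice has a winning da-tree.
\end{proposition}

\begin{proof}
Let $A$ be the set of level-$1$ elements. If $|A|=1$, picking its element wins, so assume $|A|\ge2$. Every element outside $A\cup\{\top,\bot\}$ lies on level $2$ and has only $\bot$ below it. If such an element has a single parent, then it has $\mu=0$ and always carries the colour of that parent, so we may ignore it. Let $C$ be the set of the remaining ones. An element of $C$ with $j\ge2$ parents has Möbius value $j-1\ne0$. Put $m=|C|$, and for $a\in A$ let $d_a$ be the number of elements of $C$ below $a$. Then
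\[
 \mu(\bot)=-\Bigl(1-|A|+\sum_{a\in A}d_a-m\Bigr)=m-1-\sum_{a\in A}(d_a-1).
\]

\emph{Case 1: $\mu(\bot)\ne0$.} We can recolour $\bot$ at any time, and hence also any element of $C$. For each $a\in A$ in turn, make $C\cup\{\bot\}$ black and pick $a$. Finally make $C\cup\{\bot\}$ red.

\emph{Case 2: $\mu(\bot)=0$.} Here $m\ge1$, since $m=0$ would give $\mu(\bot)=|A|-1>0$. Call a position \emph{regular} if $\bot$ is red and the number $r$ of red elements of $C$ satisfies
\[
 r=1+\sum_{a\in A\text{ red}}(d_a-1)\ge1.
\]
Picking one element of $C$ as the first move gives a regular position. In a regular position we may switch off a red element of $C$ and then switch on a black one. So the red elements of $C$ can be moved to any $r$-element subset of $C$.

Suppose that $a\in A$ is black and
\begin{align}\label{eq:step}
 1\le r+d_a-1\le m.
\end{align}
Then $r-1\le m-d_a$, so we can arrange that $r-1$ of the red elements of $C$ are not below $a$. Switch off the remaining red element of $C$, which makes $\bot$ black, and pick $a$. The new position is regular, with $r+d_a-1$ in place of $r$.

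As long as $A$ has black elements, one of them satisfies \eqref{eq:step}. To see this, note that $\mu(\bot)=0$ gives
\[
 \sum_{a\in A\text{ black}}(d_a-1)=m-r\ge0.
\]
If $r=1$, this shows that some black $a$ has $d_a\ge1$, and \eqref{eq:step} holds for it because $d_a\le m$. If $r\ge2$ and some black $a$ has $d_a=0$, take that one. In the remaining case all terms of the sum are non-negative, and every black $a$ satisfies \eqref{eq:step}.

We therefore reach a regular position in which all of $A$ is red. There $r=m$ and $\bot$ is red, so the game is won.
\end{proof}

\end{document}
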